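\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Davenport's constant in rank three]{Lattice polytopes and Davenport's constant for groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Davenport constant of $\Z_{n_1}\oplus\Z_{n_2}\oplus\Z_{n_3}$, where
$n_1|n_2|n_3$, is conjectured to be $n_1+n_2+n_3-2$. In rank five the
analogous formula can be wrong by $n_1$, for arbitrarily large $n_1$. We prove
that in rank three it is correct up to an error $o(n_1)$, unless $n_2/n_1$
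belongs to a fixed finite set. No assumption is made on $n_3$ or on the prime
factors of $n_1$.

For the remaining groups of rank three we show that the error is at most
$(1+o(1))n_1$.
\end{abstract}

\maketitle

MSC-Index 11B30, 11B50, 20K01, 52B20

\section{Introduction and Results}

Let $G$ be a finite abelian group. A zero-sum in a multi-set of elements of $G$
is a non-empty subset with sum $0$, and Davenport's constant $D(G)$ is the
least number of elements which forces a zero-sum. Subsets of finite groups will
as a rule be multi-sets. Multiplicities are written as exponents, and
$\sigma(A)$ is the sum of the elements of $A$.

If $G=\Z_{n_1}\oplus\dots\oplus\Z_{n_r}$ with $n_1|\dots|n_r$, then
$D(G)\ge M(G):=1+\sum(n_i-1)$. Equality holds for $p$-groups and in rank at
most two \cite{Olson}. It can fail in rank four \cite{GS}, and for groups
$\Z_n^r$ of large rank \cite{GGWZ}. In rank five it is not even true
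asymptotically: Wang \cite{Wang} showed that $D(G)\ge M(G)+n$ for
$G=\Z_n\oplus\Z_{3n}^3\oplus\Z_{6n}$, and asked for the least rank in which
$D(G)-M(G)$ is unbounded.

In rank three equality is conjectured. Most of what is known comes from the
inductive method, in which one looks for $D(H)$ disjoint zero-sums in a
quotient $G/H$. Refinements of this method treat the quotients $\Z_2^3$
\cite{vEB}, $\Z_3^3$ \cite{BS,BHS,PRT} and $\Z_4^3$ \cite{PRT} for various
subgroups $H$, in the last two cases with the help of a computer. For general
$n_1$, a theorem of Alon and Dubiner \cite{AD} gives $D(G)\le M(G)+O(n_1)$ with
a large implied constant, see \cite{CMGPT}. Girard \cite{Girard} proved
$D(\Z_n^r)\sim rn$; by Wang's example this does not extend to arbitrary groups
with unequal invariant factors. Our main result is the following.

\begin{Theo}\label{thm:main}
There is a positive integer $C$ with the following property. For every
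$\epsilon>0$ there is an $n_0$ such that every group
$G=\Z_{n_1}\oplus\Z_{n_2}\oplus\Z_{n_3}$ with $n_1|n_2|n_3$, $n_1\ge n_0$ and
$n_2/n_1\nmid C$ satisfies
\[
M(G)\le D(G)\le M(G)+\epsilon n_1 .
\]
\end{Theo}

In particular, Wang's example has no analogue in rank three, except possibly
for finitely many values of $n_2/n_1$.

\begin{Cor}
If $a|b$ and $a>C$, then
$\lim_{n\to\infty}D(\Z_n\oplus\Z_{an}\oplus\Z_{bn})/n=1+a+b$.
\end{Cor}

For the excluded ratios we obtain a weaker estimate.

\begin{Theo}\label{thm:all}
For every $\epsilon>0$ there is an $n_0$ such that
$D(G)\le M(G)+(1+\epsilon)n_1$ for all groups of rank three with $n_1\ge n_0$.
\end{Theo}

These results fall short of the conjecture itself, both by the error term and
by the excluded ratios. The constants $C$ and $n_0$ come from compactness
arguments, and we do not compute them.

Counting disjoint zero-sums cannot be expected to give Theorem~\ref{thm:main}.
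For odd $n$, take $n-1$ copies of each basis vector $e_i$ of $\Z_n^3$ and
$(n-1)/2$ copies of each $e_i+e_j$, $i<j$. These $9(n-1)/2$ elements contain no
two disjoint zero-sums, whereas one would need two among any $4n-2$ elements.
We therefore follow Bhowmik, Halupczok and Schlage-Puchta \cite{BHS}, who let
the structure of long zero-sum free sets in $H$ make up for the missing
zero-sum. Their computer search in $\Z_3^3$ is replaced by geometry. A subset
of $\Z_n^3$ without short zero-sums is modelled by weighted vectors in $\Z^3$,
and its zero-sums by lattice points of a zonotope. Howe's theorem on empty
lattice polytopes shows that only one zero-sum is missing, which gives
Theorem~\ref{thm:all}. The inverse theorem in rank two then yields a polynomial
of degree at most three which vanishes at the relevant lattice points, but not
at the origin. We prove that such a polynomial exists for only finitely many
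moduli.

The passage to lattice polytopes, with a separate lattice for each face, is
adapted from Zakharov's work \cite{Zakharov} on prime moduli, which in turn
builds on \cite{AD}. Polynomials separating the zero-sums from the empty set
appear in degree one in \cite{BS} and in general in the work of Pop, Rad and
\c{T}urca\c{s} \cite{PRT}, who also use complements inside a long zero-sum, as
we do in Lemma~\ref{Lem:reduction}.

\section{Auxiliary results}

\begin{Lem}\label{Lem:CW}
Let $p\ge5$ be a prime and $A\subseteq\Z_p^3$.
\begin{enumerate}
\item A polynomial over $\Z_p$ of degree at most $|A|-3p+2$ which vanishes at
the indicator vectors of all zero-sums in $A$ vanishes at $0$.
\item If $1\le j\le3$ and $|A|\ge\frac32(j+1)p+1$, then $A$ contains $j$
disjoint zero-sums.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Multiply the polynomial by $\prod_{i\le3}(1-\ell_i^{p-1})$, where $\ell_i$
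is the $i$-th coordinate of the subset sum. The product has degree less than
$|A|$, so its alternating sum over $\{0,1\}^A$ is zero.

(2) We show that $b_1=3p-1$, $b_2=(9p+1)/2$ and $b_3=6p$ elements suffice. For
$j=1$ use (1). Let $j\ge2$, $N=b_j$ and $b=b_{j-1}$. If $N$ elements contain no
$j$ disjoint zero-sums, then the length $x$ of every zero-sum satisfies
$N-b<x\le b$. Hence $\binom{x-N+b-1}{2b-N}$ vanishes on all zero-sums. On
$\{0,1\}^N$ this is an integer polynomial of degree at most $2b-N\le N-3p+2$.
Its value at $0$ is $\pm\binom b{N-b}$, which by Lucas' theorem is not
divisible by $p$. This contradicts (1).
\end{proof}

A \emph{configuration} $(V,\alpha)$ is a finite set $V$ of lattice vectors with
weights $\alpha_u>0$. For $t\in\R_{\ge0}^V$ put $|t|=\sum t_u$ and
$\lambda(t)=\sum t_uu$. The \emph{zonotope} of the configuration is
$\cZ=\{\lambda(t)\mid 0\le t\le\alpha\}$. Replacing $u$ by $-u$ translates
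$\cZ$. Suppose that $x=\lambda(c)$ is a lattice point, $|c|\le1$, and $x$ does
not occur in this representation. A \emph{transfer} to $x$ lowers each
$\alpha_u$ by $\tau c_u$ and raises the weight of $x$ by $\tau$, for some
$\tau>0$; vectors of weight zero are dropped. A transfer does not decrease
$|\alpha|$ and does not enlarge $\cZ$.

For a map $\Phi$ between abelian groups put $\Delta_u\Phi(x)=\Phi(x+u)-\Phi(x)$.
We say that $\Phi$ has degree at most $e$ if all its $(e+1)$-fold differences
vanish. If such a map vanishes at $e+1$ consecutive points of an arithmetic
progression, it vanishes on the whole progression.

\begin{Lem}\label{Lem:plane}
Let $e\ge0$. Consider a configuration of non-zero vectors in $\Z^2$ of total
weight at least $e+2$, which has weight at least $e+1$ outside every line
through $0$. If a map $\Phi$ on $\Z^2$ of degree at most $e$ vanishes at the
lattice points of some translate of $\cZ$, then $\Phi=0$. In particular, every
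translate of $\cZ$ contains a lattice point.
\end{Lem}

\begin{proof}
We may change signs and replace vectors by primitive ones. Suppose first that
some $u$ has weight at least $1$. Then $\Delta_u\Phi=0$. This is trivial for
$e=0$, and otherwise follows by induction after lowering $\alpha_u$ by $1$.
Moreover, at least $e+1$ consecutive lattice lines parallel to $u$ meet the
translate, each in a segment containing a lattice point. So $\Phi=0$.

Now let all weights be less than $1$. If $\conv(\pm V)$ contains a lattice
point $x\ne0$ which is not a vertex, transfer weight to $x$ from vertices,
until either the line through $x$ has weight $1$ or a vertex disappears. The
hypotheses persist, since no line has weight above $1$. In the first case we
are done, and in the second the polygon has lost a lattice point. We may thus
assume that there is no such $x$. Then any two vectors of $V$ form a basis, so
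that $V=\{(1,0),(0,1),(1,1)\}$ up to signs and a change of basis, and $e=0$.
Call the three weights $\alpha_1,\alpha_2,\alpha_3$. The set $\xi+\cZ$ contains
a lattice point if some $t\in\R/\Z$ satisfies $t\in[0,\alpha_3]$ and
$-\xi_i-t\in[0,\alpha_i]$ for $i=1,2$. These are three closed arcs of total
length at least $2$, so they have a common point.
\end{proof}

Now let $V\subseteq\Z^3$, and consider the cone spanned by $V$. We call a point
of this cone \emph{admissible} if it lies in the group generated by those
vectors of $V$ which belong to the smallest face containing it. Put
$P=\conv(V\cup\{0\})$, and let $\Lambda$ be the lattice generated by $V$. The
configuration is \emph{reduced} if $0\notin V$, all admissible points of $P$,
including $0$, are vertices of $P$, and all weights are less than $1$. No two
vectors of a reduced configuration are parallel.

For a prime $p$, let $V_p\subseteq\Lambda/p\Lambda$ consist of
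$\lfloor\alpha_up\rfloor$ copies of each $u\in V$. A zero-sum in $V_p$ which
uses $pt_u$ copies of $u$ gives a point $\lambda(t)\in\Lambda\cap\cZ$. If $p$
is large, this point is admissible, since $p$ is then prime to the torsion of
$\Lambda/\langle V'\rangle$ for every $V'\subseteq V$.

We shall use Howe's theorem \cite{Scarf}: a three-dimensional lattice polytope
whose only lattice points are its vertices lies between two adjacent lattice
planes. Part (2) of the next lemma corresponds to Zakharov's bound of nine
vertices for hollow polytopes in dimension three \cite{Zakharov}.

\begin{Lem}\label{Lem:Howe}
Let $(V,\alpha)$ be reduced.
\begin{enumerate}
\item A plane through $0$ contains at most three vectors of $V$.
\item We have $|V|\le8$.
\item If $|\alpha|>7$, there is a $t$ with $0\le t\le\alpha$ and
$|\alpha-t|\le1$ such that $\lambda(t)$ is admissible.
\end{enumerate}
\end{Lem}

\begin{proof}
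(1) A convex pentagon contains in its interior a point of the lattice generated
by its vertices, and such a point would be admissible.

(2) We may assume that $P$ has dimension three; lattice points are points of
$\Lambda$. Start with $E=V\cup\{0\}$. We modify $E$ in such a way that it
remains a subset of $P$ in convex position, contains $0$, and has at most three
non-zero points on each facet of the original cone.

Let $x$ be a lattice point of $\conv E$ which is not in $E$. It is not
admissible, so it lies on a facet $F$ of the cone. If
$x\notin\conv(E\setminus\{a\})$ for some $a\in E\setminus\{0\}$, then $a$ lies
on every facet containing $x$, and we replace $a$ by $x$. Otherwise $F$
contains exactly three non-zero points of $E$, and $x$ lies strictly between
$0$ and the middle one, say $z$. In this case we delete $z$.

A deletion happens at most once for each facet. If it happened for two facets,
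then $P$ would contain points $gy$ and $g'y'$ in their relative interiors, with
$y,y'\in\Lambda$ and $g,g'\ge2$. Then $y+y'\in P$ would be interior to the
cone, hence admissible, and not a vertex. So we end with $|E|\ge|V|$, where
$\conv E$ has no lattice points besides its vertices. These are distinct modulo
$2\Lambda$, whence $|V|\le8$.

(3) Here $|V|=|E|=8$. By Howe's theorem, $E$ consists of the vertices of two
lattice parallelograms $Q_0,Q_1$ in adjacent lattice planes. The sections
$(1-s)Q_0+sQ_1$ of $\conv E$ satisfy the hypotheses of Lemma~\ref{Lem:plane}
with $e=0$. Therefore $P+\Lambda=\R^3$, and there is an $x\in\R^V_{\ge0}$ with
$|x|\le1$ such that $t=\alpha-x$ satisfies $\sum t_uu\in\Lambda$.

The lattice point $\mu=\sum(1-t_u)u$ has positive coefficients of sum less than
$2$. If $t_u\le0$ for some $u$, then $\mu-u$ would be an interior point of $P$,
since the other seven vectors span $\R^3$. This is impossible, so all $t_u$ are
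positive and $\lambda(t)$ is admissible.
\end{proof}

\section{From multi-sets to configurations}\label{sect:model}

From now on $G=\Z_n\oplus\Z_{nm}\oplus\Z_{nmk}$ and
$H=nG\cong\Z_m\oplus\Z_{mk}$, so that $G/H\cong\Z_n^3$. A \emph{block} is a
non-empty subset of $G$ with sum in $H$.

To avoid a hierarchy of small constants we work in an ultraproduct of such
groups with $n\to\infty$. Subsets of $G$, sums and characters are internal. A
number or vector is \emph{limited} if it is bounded by an ordinary real number,
and $x\approx y$ means that $x-y$ is infinitesimal. An internal set of limited
integers is finite. The \emph{weight} $w(T)$ of a multi-set $T$ is the standard
part of $|T|/n$, and $T$ is \emph{null} if $w(T)=0$. Throughout this section
$R\subseteq G$ is a fixed multi-set of finite weight.

We also fix a \emph{labelling} $\theta\colon H\to\cO^2$. By this we mean an
internal homomorphism $H\to\Z_q^2$, with $q$ a prime power, followed by a ring
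homomorphism $\Z_q\to\cO$. Here $\cO=\Z_q$ if $q$ is limited, and $\cO$ is a
field of characteristic $0$ otherwise. In both cases $\cO^2$ is a module of
finite length. The label of a block $Z$ is $\theta(\sigma(Z))$.

A \emph{chart} $(T,v)$ consists of a set $T\subseteq R$ and an internal map
$v\colon T\to\Z^\rho$ with limited values, which modulo $n$ is induced by a
homomorphism $G/H\to\Z_n^\rho$. Here $\rho\ge0$ is finite. The non-empty fibres
of $v$ are the \emph{classes} of the chart, and we require them to have
positive weight. A \emph{refinement} is a chart obtained by shrinking $T$ and
adding coordinates to $v$. Consider the elements
\[
\sum_{x\in T}c_xx\quad\text{with integers $c_x$ such that}\quad
\sum_{x\in T}c_xv(x)=0.
\]
Their images in $G/H$ form a subgroup $K(T)$. Let $L(T)\subseteq\cO^2$ be the
module generated by the values of $\theta$ at those of them which lie in $H$.
Both $K(T)$ and $L(T)$ decrease under refinement.

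A \emph{relation} is a pair $(Y,Y')$ of disjoint subsets of $T$ on which $v$
has the same sum. Its \emph{difference} is $\sigma(Y')-\sigma(Y)$. To
\emph{switch} it in a set which contains $Y$ and avoids $Y'$ means to replace
$Y$ by $Y'$. The coefficient vectors $(c_x)$ above are generated by exchanges
of two elements within a class, together with finitely many linear relations
between the values of $v$. So they are generated by the relations whose size is
below a finite bound depending only on these values. We call these relations
\emph{moves}.

\begin{Lem}\label{Lem:regular}
Let $(T_0,v_0)$ be a chart and $\epsilon>0$. There is a refinement $(T,v)$ with
$w(T)>w(T_0)-\epsilon$ and the following properties.
\begin{enumerate}
\item $T$ contains three disjoint null sets, called reservoirs, each consisting
of disjoint moves such that the subset sums of their differences cover $K(T)$.
\item For every null set $E$, the module $L(T)$ is generated by the elements
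$\theta(h)$, where $h\in H$ is the difference of a null relation in
$T\setminus E$.
\end{enumerate}
\end{Lem}

We call such a chart \emph{regular}.

\begin{proof}
Among the refinements of weight greater than $w(T_0)-\epsilon$, consider those
for which $L(T)$ has minimal length. Choose one for which the standard part of
$\log|K(T)|/\log n$ is within $1/10$ of its infimum. Then, as long as possible,
delete at most $\sqrt n$ elements so as to make $K(T)$ smaller; this happens at
most $3\log_2n$ times. Now $K(T)$ is not changed by deleting $\sqrt n$
elements, and every further refinement $T'$ of weight greater than
$w(T_0)-\epsilon$ satisfies
\begin{equation}\label{eq:stable}
L(T')=L(T),\qquad (K(T):K(T'))\le n^{1/5}.
\end{equation}

\emph{Claim: If $E$ is null, there is a null family of disjoint moves in
$T\setminus E$ whose differences have subset sums covering a coset of $K(T')$,
where $T'$ is the unused part of $T\setminus E$.}

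By overspill it suffices to achieve this with $O(\delta n)$ moves for each
small real $\delta>0$. We choose the moves one at a time. At a given stage let
$T'$ be the unused part and $K=K(T')$. Let $X\subseteq K$ be the symmetric
generating set formed by $0$ and the differences of moves in $T'$, and let $tX$
be its $t$-fold sumset. For $t\ge n^{4/5}$ we have
\begin{equation}\label{eq:growth}
|tX|\ge\min(1,t/4n)^3\,|K|.
\end{equation}
Indeed, choose $x_1,x_2,\ldots\in X$ generating a strictly increasing chain of
subgroups ending in $K$, with successive indices $o_i\le n$. The sums
$\sum a_ix_i$ with $0\le a_i<o_i$ are distinct. There are at most $3\log_2n$
indices, and at most three of them exceed $n^{3/4}$. Imposing $a_i\le t/4$ for
the latter gives \eqref{eq:growth}.

Let $\mu$ be the largest density which the subset sums found so far have in a
coset of $K$, and let $S\subseteq K$ be the corresponding translated set. Note
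that $\mu$ does not decrease when $K$ becomes smaller. Suppose $\mu\le1/2$.

Put $t=\lceil n^{4/5}+8n\mu^{1/3}\rceil$, so that $|tX|\ge2|S|$. By averaging,
as in \cite{CS}, some $u\in tX$ satisfies $|(S+u)\setminus S|\ge|S|/2$. Hence
some $x\in X$ satisfies $|(S+x)\setminus S|\ge|S|/2t$. So $\mu$ can be doubled
with $O(n^{4/5}+n\mu^{1/3})$ moves, and we reach $\mu\ge\delta^3$ with
$O(\delta n)$ moves.

We next show that for $\delta^3\le\mu\le1/2$ some move increases $\mu$ by
$1/\delta n$. If not, put $U=\lfloor\delta^4n/4\rfloor X$. Then
$|(S+u)\cap S|\ge\frac34|S|$ for all $u\in U$, and $|K|/|U|$ is limited by
\eqref{eq:growth}. Let $\widehat S$ be the normalised Fourier transform of $S$.
Averaging over $U$ and using Parseval's identity we find
\[
\frac\mu4\le\frac{3\mu}4-\mu^2\le
\max_{\chi\ne0}|\widehat S(\chi)|\cdot\big(\mu|K|/|U|\big)^{1/2}.
\]
So $\widehat S(\chi)$ is not infinitesimal for some non-zero
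$\chi\colon K\to\Z_n$. For $x\in X$ we have
$|1-e^{2\pi i\chi(x)/n}|\,|\widehat S(\chi)|\le2/\delta n$, so $\chi$ takes
limited values on $X$. Extend $\chi$ to $G/H$. Choose $x_i\in T'$ such that the
$v(x_i)$ form a basis of the span of $v(T')$. There are an ordinary integer
$D>0$ and homomorphisms $\chi_i\colon G/H\to\Z_n$, given on $T'$ by integer
combinations $c_i$ of the coordinates of $v$, such that
$Dv(x)=\sum c_i(x)v(x_i)$. Put $\chi'=D\chi-\sum\chi(x_i)\chi_i$. For $x\in T'$
the value $\chi'(x)=\chi(Dx-\sum c_i(x)x_i)$ is limited, so we may adjoin
$\chi'$ to $v$ and discard null classes. On $K$ we have $\chi'=D\chi$, which
takes a non-zero limited value. So this refinement reduces $|K|$ by a factor of
order $n$, contrary to \eqref{eq:stable}.

Thus we reach $\mu>1/2$. Do all this a second time with the unused elements.
Each of the two sets of subset sums then fills more than half of some coset of
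the final group $K$, and their sum contains a coset. This proves the claim.

(1) First choose $3\lceil n^{1/5}\rceil$ disjoint families of at most
$3\log_2n$ moves, each generating $K(T)$; they use fewer than $\sqrt n$
elements. Then apply the claim three times to the rest. Each generating family
contains a move which enlarges a given non-empty proper subset of $K(T)/K(T')$.
By \eqref{eq:stable} we can thus complete each of the three families to a
reservoir.

(2) Apply the claim, and let $g+K(T')$ be the coset obtained. For
$\kappa\in K(T')$ let $s(\kappa)\in G$ be a subset sum with image $g+\kappa$.
If $x$ is the difference of a move in $T'$, with image $\bar x$ in $G/H$, then
$s(\kappa)+x-s(\kappa+\bar x)$ lies in $H$ and is the difference of a null
relation. By telescoping, the internal group generated by these elements
contains all elements occurring in the definition of $L(T')$. Since $q$ is a
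prime power, its image in $\Z_q^2$ is generated by the images of two of them.
As $L(T')=L(T)$, the assertion follows.
\end{proof}

Write $v(Y)$ for the sum of $v$ over $Y$.

\begin{Lem}\label{Lem:realise}
Let $(T,v)$ be regular, and let $\mu$ lie in the group generated by the values
of $v$. Let $Y\subseteq T'\subseteq T$, where $T'$ avoids the reservoirs, both
$Y$ and $T'\setminus Y$ meet every class in positive weight, and
$v(Y)/n\approx\mu$.
\begin{enumerate}
\item The union of $T'$ and any one reservoir contains a block $Z$ with
$v(Z)=n\mu$ which differs from $Y$ by a null set.
\item If a polynomial $F$ on $\cO^2$ vanishes at the labels of all blocks in
$R$, then it vanishes on $\theta(\sigma(Z))+L(T)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Add to $Y$ the first halves of all moves of the reservoir. The vector
$n\mu-v(Y)$ is an integer combination of values of $v$, with coefficients
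infinitesimal compared to $n$. After adding and removing null subsets of $T'$
we therefore have $v(Y)=n\mu$. Since $n\mu$ is also a combination of values
with coefficients divisible by $n$, the image of $\sigma(Y)$ lies in $K(T)$.
Switching suitable moves makes it zero.

(2) Suppose that $F$ is not zero on this coset. A polynomial which on the coset
is invariant under a set of generators of $L(T)$ is constant there. Applying
Lemma~\ref{Lem:regular}(2) repeatedly, we find disjoint null relations outside
the reservoirs, with differences $h_1,\dots,h_e\in H$, such that
$\Delta_{\theta(h_1)}\cdots\Delta_{\theta(h_e)}F$ is a non-zero constant on the
coset. Carry out (1) in such a way that the block contains the first halves of
these relations and avoids the second halves. Its label lies in the same coset.
Switching the relations in all possible ways gives $2^e$ blocks, so the
constant is zero after all.
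\end{proof}

\begin{prop}\label{prop:model}
Let $\delta>0$ and $w(R)>W\ge3$, and suppose that $R$ contains no block of
weight less than $1+\delta$. Then there are a reduced configuration
$(V,\alpha)$ with $|\alpha|>W$, a homomorphism $f\colon\Lambda\to\cO^2$ and a
submodule $L\subseteq\cO^2$ with the following properties. Call $t$ good if
$0\le t\le\alpha$, $t\ne0$, and $\lambda(t)$ is admissible.
\begin{enumerate}
\item If $j\le3$ good vectors have sum at most $\alpha$, then $R$ contains $j$
disjoint blocks.
\item If $t$ is good, then $R$ contains a block of weight greater than
$W-|\alpha-t|$.
\item Let $F$ be a polynomial vanishing at the labels of all blocks in $R$, and
let $t$ be good. Then $F$ has a zero on $f(\lambda(t))+L$. It vanishes on this
coset if $\lambda(t)$ is interior to the cone.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A tree of charts.} Apply Lemma~\ref{Lem:regular} to $R$ with $\rho=0$,
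and call the result the top chart. Whenever a chart $(T,v)$ has been
constructed and a proper face of the cone spanned by its values contains one of
these values, apply the lemma to the elements over this face which have not yet
been discarded. At each step discard the reservoirs and the elements lost in
the refinement. We keep the losses so small that the remaining set $R'$ has
weight greater than $W$ and meets every class of every chart in positive
weight.

The rank of a chart is the dimension of the span of its values. Suppose that we
reach a set by passing successively to faces of codimensions $r_1,\dots,r_j$,
and that it carries a chart of rank $r$. Then
\begin{equation}\label{eq:rank}
r_1+\dots+r_j+r\le3 .
\end{equation}
Otherwise there would be four homomorphisms $\Z_n^3\to\Z_n$ and four elements
whose matrix of values is limited, block triangular and non-singular over $\Q$.
But its determinant is divisible by $n$. In particular, the construction
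terminates.

\emph{Common coordinates.} There is a map $\tilde v\colon R'\to\Z^3$ with
finitely many values such that for each of our charts, $v$ is on $R'\cap T$ a
$\Q$-linear function of $\tilde v$. To see this, let $v_0$ belong to the top
chart. If it has rank $3$, then by \eqref{eq:rank} no later chart has an
independent new coordinate, and we use $v_0$.

If it has rank $2$, its cone has at most two faces of dimension one. On
$R'\cap v_0^{-1}(0)$ all coordinates of charts are proportional by
\eqref{eq:rank}; let $\zeta$ be a non-zero one, or $\zeta=0$ if there is none.
The chart over a one-dimensional face has at most one independent new
coordinate. If it has one, then by \eqref{eq:rank} we can scale it to agree
with $\zeta$ on $R'\cap v_0^{-1}(0)$, and the charts below it have no further
ones. Use these coordinates to extend $\zeta$, put $\zeta=0$ elsewhere, and
take $(v_0,\zeta)$.

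If the rank is $1$, use $v_0$ and the coordinates of the chart over $0$, if
present. If that chart has rank $1$ as well, use also the coordinate of the
next one. All these are extended by zero. Rank $0$ is trivial. Finally, clear
denominators.

\emph{A first configuration.} Discard null fibres of $\tilde v$. Let $V$ be the
set of its values, with fibres $R_u$, and choose $\alpha_u<w(R_u)$ with
$|\alpha|>W$. Let $t$ be good and $\lambda=\lambda(t)$. Let $V'$ consist of the
vectors on the smallest face containing $\lambda$. Then $t$ is supported on
$V'$, and $\lambda$ is a positive combination of all vectors in $V'$.
Descending from the top chart, we find a chart $(T,v)$, say $v=\pi\tilde v$,
which contains the $R_u$ with $u\in V'$ and has $\mu=\pi(\lambda)$ in the
relative interior of its cone. Since $\lambda$ is admissible, $\mu$ lies in the
group generated by the values of $v$.

For small $\eta>0$, form $Y$ from weight $(1-\eta)t_u$ of each $R_u$, together
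with $\eta$ times a positive combination of all classes representing $\mu$.
Lemma~\ref{Lem:realise} yields a block of weight arbitrarily close to $|t|$. As
$\alpha_u<w(R_u)$ and each chart has three reservoirs, this can be done
disjointly for three vectors. So (1) holds.

Let $L=L(T)$ for the top chart, and write $v_0=\pi_0\tilde v$. For each element
$b$ of a basis of the group generated by the values of $v_0$, choose a
representation $b=\sum c_xv_0(x)$, and send $b$ to $\theta(n\sum c_xx)$. Let
$f$ be the composition of $\pi_0$ with the resulting homomorphism. The block
$Z$ found above satisfies $v_0(Z)=n\pi_0(\lambda)$, because every chart
contains the coordinates of $v_0$. So its label lies in $f(\lambda)+L$. If
$\lambda$ is interior to the cone, the chart used is the top chart. Thus (3)
follows from Lemma~\ref{Lem:realise}(2).

\emph{Reduction.} No good $t$ has $\lambda(t)=0$, for its small multiples would
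give blocks of small weight. So $0\notin V$, and $0$ is a vertex of $P$. If $P$
contains an admissible point $x$ which is not a vertex, transfer weight to $x$
from vertices until one of them disappears. This reduces the number of points
of $\Z^3$ in $P$, so the process terminates. Every point admissible after a
transfer was admissible before it.

Undoing the transfers gives a linear map $\phi$ from the final weight vectors
to the original ones. It preserves non-negativity and $\lambda(t)$, does not
increase $|t|$, and maps the final $\alpha$ to the original one. So (1) and (3)
persist, and each good $t$ gives blocks of weight arbitrarily close to
$|\phi(t)|$, where $W-|\alpha-t|<|\phi(t)|\le|t|$. This proves (2). It also
shows that all weights are less than $1$, since each $u\in V$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

Put $h=m+mk-2$. Then $D(H)=h+1$ by \cite{Olson}, and $M(G)=n(h+3)-2$. The
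following lemma is the common starting point for both theorems.

\begin{Lem}\label{Lem:reduction}
Let $j\in\{0,1\}$ and $\epsilon>0$, and consider a sequence of groups with
$n\to\infty$ and $D(G)>M(G)+(j+\epsilon)n$. In the ultraproduct there is a
zero-sum free multi-set $B\cup R$ with $B\subseteq H$ and $|B|=h-d$, where
$0\le d\le3-j$, such that the following holds. The weight of $R$ is finite and
greater than $d+j+3$; for some $\delta>0$ there is no block of weight less than
$1+\delta$ in $R$; and $R$ contains $\max(1,d+j)$ disjoint blocks.
\end{Lem}

\begin{proof}
Start with $B=\emptyset$ and a zero-sum free set $R$ of maximal size. Removing
a block from $R$ and adding its sum to $B$ keeps $B\cup R$ zero-sum free. In
particular, $d=h-|B|$ stays non-negative.

Do this with blocks of at most $n$ elements as long as possible. By \cite{AD}
there is an absolute constant $C_0$ such that any $C_0n$ elements of $\Z_n^3$
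contain a zero-sum of length at most $n$. So now
$C_0n>|R|\ge(d+j+3+\epsilon)n-3$. Continue with blocks of at most $(1+\delta)n$
elements, where $\delta=\epsilon/2C_0$. There are at most $C_0$ further steps,
so in the ultraproduct we have $w(R)>d+j+3$.

By Proposition~\ref{prop:model}, with any labelling, and
Lemma~\ref{Lem:Howe}(2) we have $w(R)\le8$. Hence $d+j\le4$. If $d+j=4$, then
Lemma~\ref{Lem:Howe}(3) and Proposition~\ref{prop:model}(2) give a block $Z$ of
weight greater than $6$. The set $B\cup Z\cup\{-\sigma(B)-\sigma(Z)\}$ is a
minimal zero-sum. Add the new element, which lies in $H$, to $B$, and replace
$R$ by $Z$ with one element removed. This leads to $d+j=3$.

Finally put $i=\max(1,d+j)$, so that $w(R)>\frac32(i+1)$. Apply
Proposition~\ref{prop:model} once more. For large $p$, the set $V_p$ contains
$i$ disjoint zero-sums by Lemma~\ref{Lem:CW}(2). They give $i$ good vectors,
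and hence $i$ disjoint blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If the theorem fails, Lemma~\ref{Lem:reduction} applies with $j=1$. The sums of
the $d+1$ blocks extend $B$ to a zero-sum free subset of $H$ with $h+1=D(H)$
elements, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $j=0$, Lemma~\ref{Lem:reduction} provides one block too few. It does show,
however, that $B$ is part of a zero-sum free set of maximal size, and such sets
are known.

\subsection{Lemmas needed in the proof}

We use two results from the literature. The first is the inverse theorem in
rank two, due to Gao, Geroldinger and Grynkiewicz \cite{GGG}, Reiher
\cite{Reiher} and Schmid \cite{Schmid}. For $m\ge2$, a minimal zero-sum of
length $h+1$ in $H$ has one of the following forms.
\begin{itemize}
\item[(I)] It consists of $\ord(e_1)-1$ copies of $e_1$ and $\ord(e_2)$
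elements $x_ie_1+e_2$, where $e_1,e_2$ is a basis of $H$ with orders $m$ and
$mk$, in either order.
\item[(II)] It consists of $sm-1$ copies of $g_1$ and $(k+1-s)m$ elements
$g_2-x_ig_1$. Here $g_1,g_2$ generate $H$, $\ord(g_2)=mk$, $1\le s\le k$, the
$x_i\ge0$ have sum $m-1$, and $s=1$ or $mg_1=mg_2$.
\end{itemize}
The second is the theorem of Graver and Jurkat \cite{GJ} and Wilson
\cite{Wilson} on signed designs. Let $e\le j\le N-e$, and let
$l_0,\dots,l_e$ be integers with $(j-i)l_i=(N-i)l_{i+1}$ for $i<e$. Then the
$j$-subsets of an $N$-set can be given integer weights such that those
containing any given $i$-set, $i\le e$, have total weight $l_i$.

For zero-sum free $B\subseteq H$, let $X(B)$ be the set of all $x\in H$ such
that $B\cup\{x\}$ is zero-sum free.

\begin{Lem}\label{Lem:certificate}
Let $m\ge7$ and $d\le3$, and let $B$ consist of $h-d$ elements of a minimal
zero-sum of length $h+1$ in $H$. Then there is a polynomial $F$ of degree at
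most $d$ on $H/mH\cong\Z_m^2$, with coefficients in $\Z_m$, which vanishes on
the image of $X(B)$, and such that $F(0)$ is the residue of a divisor of
$120^2$.
\end{Lem}

\begin{proof}
We first find a set $B'\subseteq B$ with $|B\setminus B'|\le2$, coordinates on
$H/mH$, integers $d_1,d_2\ge0$ with $d_1+d_2=d+|B\setminus B'|$, and integers
$x_1,\dots,x_N$ with $N\equiv-1-d_2\pmod m$, such that the following holds
modulo $m$.
\begin{itemize}
\item[$(*)$] If $(u,v)$ is the image of an element of $X(B')$, then either
$v\in[1,d_2]$, or there is a $j\equiv-v$ with $0\le j\le N$ such that
$u+\sum_{i\in I}x_i\in[1,d_1]$ for every set $I$ of $j$ indices.
\end{itemize}

In case (I), delete one element $x_ie_1+e_2$ if none is missing from $B$. Then
$B'$ has $\ord(e_1)-1-d_1$ copies of $e_1$ and $N=\ord(e_2)-1-d_2$ other
elements, and $(*)$ is immediate.

In case (II) we may assume $mg_1\ne0$, for otherwise we are in case (I).
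Suppose that $B$ contains $(k-s)m$ copies of $g_2$. Then it contains $k-1$
disjoint sets $\{g_1^m\}$ or $\{g_2^m\}$ with sum $mg_2$, namely $s-1$ of the
first and $k-s$ of the second kind. Their subset sums cover $mH$, and we apply
the argument of case (I) to the image of the rest of $B$ in $H/mH$.

If there are fewer copies of $g_2$, then at least $m-3$ of the $x_i$ in (II)
are positive, so at most two exceed $1$. Delete the corresponding elements.
With $g_3=g_2-g_1$ we get
\[
B'=\{g_1^{sm-1-a},\ g_2^{(k-s)m-1-b},\ g_3^{m-1-d_1}\},\qquad a,b,d_1\ge0 .
\]
Set aside $k-2$ disjoint sets with sum $mg_2$, so that fewer than $m$ copies of
each $g_i$ remain. Their subset sums cover all but one element of $mH$. Use the
basis $e_1=g_3$, $e_2=g_1$ of $H/mH$, and put $d_2=1+a+b$. The remaining copies
of $g_1$ and $g_2$ are $N=2m-1-d_2$ elements $x_ie_1+e_2$ with $x_i\in\{0,1\}$.

Let $x\in X(B')$ have image $(u,v)$ with $v\notin[1,d_2]$. There are two
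possible values $j$ and $j+m$. If both violate $(*)$, then the remainder of
$B'$ has two subsets with sums in $-x+mH$, whose multiplicities differ by
numbers $c_1,c_2,c_3$ with $c_1+c_2=m$, $m|c_2+c_3$ and $|c_i|<m$. Then
$c_2+c_3\in\{0,m\}$, so the two sums differ by $mg_1$ or $mg_2$. As they are
distinct, one of them can be completed to $-x$, which is a contradiction. This
establishes $(*)$.

Put $\Pi_e(t)=(t-1)\cdots(t-e)$ and $(t)_i=t(t-1)\cdots(t-i+1)$. For
$z\in\{0,1\}^N$ write
\[
\Pi_{d_1}\Big(u+\sum x_iz_i\Big)=\sum_{|J|\le d_1}P_J(u)\prod_{i\in J}z_i,
\qquad\deg P_J\le d_1-|J|,
\]
and define
\[
F'(u,v)=\Pi_{d_2}(v)\sum_{|J|\le d_1}P_J(u)\,(-v)_{|J|}\,(N-|J|)_{d_1-|J|}.
\]
This polynomial has degree at most $d_1+d_2\le5$, and
$F'(0)\equiv\pm d_1!\,(d_1+d_2)!$. For every $j$ there is a signed design on
the $j$-subsets with $l_i=(j)_i(N-i)_{d_1-i}$ for $i\le d_1$. If
$d_1\le j\le N-d_1$, this is the theorem quoted above. Otherwise the constant
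weight $(N)_{d_1}/\binom Nj$ is an integer and can be used. So for $v\equiv-j$
the sum defining $F'$ is congruent to an integer combination of the numbers
$\Pi_{d_1}(u+\sum_{i\in I}x_i)$ with $|I|=j$. By $(*)$, the polynomial $F'$
vanishes on $X(B')$.

Finally let $F=\big(\prod_{g\in B\setminus B'}\Delta_g\big)F'$. It has degree
at most $d$ and vanishes on $X(B)$. Since all non-empty subset sums of
$B\setminus B'$ lie in $X(B')$, we have $F(0)=\pm F'(0)$.
\end{proof}

The second lemma says that no such polynomial separates the admissible points
of a zonotope from the origin. For a single configuration this follows quickly
from Lemma~\ref{Lem:CW}. The point is that the constant $c$ does not depend on
the configuration, which is why $C$ does not depend on $\epsilon$ in
Theorem~\ref{thm:main}.

\begin{Lem}\label{Lem:uniform}
There is a positive integer $c$ with the following property. Let $1\le d\le3$,
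and let $(V,\alpha)$ be reduced with $|\alpha|>d+3$. Let $L$ and $\cA$ be
abelian groups, and let $\Phi\colon\Lambda\times L\to\cA$ have degree at most
$d$. Suppose that for each admissible $\lambda\in\cZ\setminus\{0\}$ the map
$\Phi(\lambda,\cdot)$ has a zero, and that it vanishes identically if $\lambda$
is interior to the cone. Then $c\,\Phi(0,0)=0$.
\end{Lem}

\begin{proof}
Otherwise take an ultraproduct of counter-examples for $c=1!,2!,3!,\ldots$.
Then $\Phi(0,0)$ has infinite order. We still have $|V|\le8$, but the vectors
may be unlimited, and the weights and $|\alpha|-d-3$ may be infinitesimal.

Let $\Sigma$ be $\cZ$, or a two-dimensional convex set in a lattice plane. Call
a primitive lattice vector \emph{long} for $\Sigma$ if an unlimited multiple of
it lies in $\Sigma-\Sigma$. By reduction theory, the lattice has a basis $b_i$
with $\sum|x_i|\,\|b_i\|=O(\|\sum x_ib_i\|)$ for the norm with unit ball
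$\Sigma-\Sigma$. For each $i$, either $b_i$ is long, or the coordinate $x_i$ is
limited on $\Sigma-\Sigma$. Let $\Gamma(\Sigma)$ be the lattice spanned by the
long $b_i$, and put $\Gamma=\Gamma(\cZ)$.

For a rational plane $U$ through $0$, let $y_U$ be a primitive integral linear
form with kernel $U$. By Lemma~\ref{Lem:Howe}(1) the weight outside $U$ exceeds
$d$, and so does the length of the interval $y_U(\cZ)$. An integer in this
interval is an \emph{inner level} unless it is infinitesimally close to an
endpoint. There are at least $d-1$ inner levels. Call $U$ \emph{thin} if it has
weight $\approx3$ and exactly $d-1$ inner levels. Then $|\alpha|\approx d+3$,
and the endpoints of $y_U(\cZ)$ are $\approx j_U-1$ and $\approx j_U+d-1$ for
some integer $j_U$. The non-empty sections of $\cZ$ at these two levels are the
\emph{outer sections} of $U$.

In steps (1) to (3) we assume $\Gamma\ne0$. Every thin plane contains $\Gamma$.
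Counting weights, we see that there are at most two thin planes, and at most
one if $d=1$.

\medskip\noindent(1) \emph{If $w$ is long for $\cZ$, there are constants
$c_U(w)\in\cA$ with}
\begin{equation}\label{eq:derivative}
\Delta_w\Phi(\lambda,\tau)=\sum_{U\text{ thin}}
\binom{y_U(\lambda)-j_U}{d-1}\,c_U(w).
\end{equation}
Fix $\tau$. Contract $\cZ$ about its centre by a factor $1-\eta$ to get $\cZ'$.
For a suitable infinitesimal $\eta$, every line parallel to $w$ which meets
$\cZ'$ has an unlimited segment in the interior of $\cZ$. So $\Phi$ vanishes on
all such lattice lines. The projection of $\cZ'$ along $w$ is a translate of
the zonotope of a configuration in $\Lambda/\Z w$. Its total weight exceeds
$(1-\eta)(d+2)$, and its weight outside any line exceeds $(1-\eta)d$. Applying
Lemma~\ref{Lem:plane} to the last non-zero difference $\Delta_w^i\Phi$ shows
that $\Delta_w^2\Phi=0$. Hence $g=\Delta_w\Phi$ is a map on $\Lambda/\Z w$ of
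degree at most $d-1$, which vanishes on the projection of $\cZ'$.

Call a line critical if the weight outside it is less than $d$. The
corresponding plane $U$ then has weight $\approx3$, the line has weight at
least $1.9$, and $|\alpha|\approx d+3$. So there are at most two critical
lines, and at most one if $d=1$. If there is none, then $g=0$ by
Lemma~\ref{Lem:plane}.

Suppose there is one, with primitive direction $e$. Removing weight $1$ from it
and applying Lemma~\ref{Lem:plane} gives $\Delta_eg=0$. So $g=g_U(y_U)$, and
$g_U$ vanishes at the inner levels, because each of them contains a lattice
point of the projection.

Suppose there are two, with directions $e,e'$ and planes $U,U'$. If $e,e'$ is
not a basis, there is a lattice vector $se+s'e'$ with $0<|s|,|s'|\le\frac12$.
After changing signs and transferring weight $\frac12$ to it, no line is
critical, so $g=0$. If $e,e'$ is a basis, remove weight $1$ from both lines to
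obtain $\Delta_e\Delta_{e'}g=0$. Thus $g=g_U(y_U)+g_{U'}(y_{U'})$. Two
consecutive inner levels of $U$ contain lattice points of the projection
differing by $e'$, so $g_U$ is constant on the inner levels; likewise for
$g_{U'}$. By Lemma~\ref{Lem:plane} the projection contains a lattice point even
after contraction by $0.9$, and this point is on inner levels of both planes.
So we may take both constants to be zero.

In either case, if $g_U\ne0$, then $U$ is thin and
$g_U(y)=\binom{y-j_U}{d-1}c_U(w)$. The coefficient is a $d$-fold difference of
$\Phi$, so it does not depend on $\tau$.

\medskip\noindent(2) \emph{If $w$ is long for an outer section $\Sigma$ of a
thin plane $U$, then $c_U(w)=0$.}
Let $\cZ_U$ be the zonotope of the vectors in $U$. Every section parallel to
$U$ contains a translate of $\cZ_U$. If $\Sigma$ is a facet of $\cZ$, it is
such a translate, and we replace it by the other outer section. So we may
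assume that $\Sigma$ meets the interior of $\cZ$. Its lattice width across $w$
is at least $1.9$. The lattice line parallel to $w$ nearest to its middle has
an unlimited segment in the interior of $\cZ$. It lies on an inner level of the
second thin plane, if there is one. Evaluating \eqref{eq:derivative} on this
line gives the assertion.

Call a thin plane \emph{active} if $c_U(w)\ne0$ for some $w$. For an outer
section $\Sigma$ of an active plane, $\Phi$ is invariant under
$\Gamma(\Sigma)$. Indeed, if $\Gamma$ has rank one, then $\Gamma(\Sigma)=0$;
and if it has rank two, then $U$ is the only thin plane.

\medskip\noindent(3) \emph{Choice of coordinates.}
Start with the reduced basis for $\cZ$, so that $\cZ$ is limited modulo
$\R\Gamma$. Keeping this property, we arrange the following for each thin plane
$U$: it is spanned by limited vectors, $\cZ_U$ contains a disc of
non-infinitesimal radius, and some vector $u_U\notin U$ of non-infinitesimal
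weight is limited.

If $\Gamma$ has rank two, use a basis of $\Gamma$ which is reduced for $\cZ_U$.
Its members have limited norm, since $\cZ_U$ contains two independent lattice
vectors multiplied by factors $\approx1$. Then change the third basis vector by
an element of $\Gamma$ so that $u_U$ becomes limited.

If $\Gamma=\Z w$, choose vectors $u_1\in U$ and $u_0\notin U$ of
non-infinitesimal weight, not parallel to $w$, with $u_0$ in the second thin
plane if there is one. Changing the other two basis vectors by multiples of $w$
makes both of them limited. The zonotope $\cZ_U$ has area at least $0.9$ and
limited projection, so it has a non-infinitesimal chord parallel to $w$.
Together with $u_1$ this gives the disc. The second plane is treated
symmetrically.

Now let $\Sigma$ be an outer section of $U$. An integral linear form on $U$
which is limited on $\Sigma-\Sigma$ has limited coefficients, because of the
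disc. Hence $\Gamma(\Sigma)$ has a limited basis, and $\Sigma-\Sigma$ is
limited modulo $\R\Gamma(\Sigma)$.

\medskip\noindent(4) \emph{The zero-sums fall into finitely many types.}
Choose an unlimited prime $p$ which is large in terms of the configuration; in
particular, $|V_p|>(d+3)p$. For $u\in V$ choose $h_u\in\Gamma$ such that
$\alpha_uu-h_u$ is limited. Consider a zero-sum in $V_p$ with multiplicities
$pt_u$, and let $\lambda=\lambda(t)$. Put $\beta_u=1$ if $t_u>\alpha_u/2$, and
$\beta_u=0$ otherwise. If $\lambda$ lies in an outer section $\Sigma$ of an
active plane $U$, put $\Gamma_t=\Gamma(\Sigma)$; otherwise, and whenever
$\Gamma=0$, put $\Gamma_t=\Gamma$. By (1) and (2), $\Phi(\cdot,\tau)$ is
constant on $\lambda+\Gamma_t$ for every $\tau$.

We claim that $x=\lambda-\sum\beta_uh_u$ is limited modulo $\Gamma_t$. This is
clear if $\Gamma_t=\Gamma$. In the other case it suffices to show that each
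$(t_u-\beta_u\alpha_u)u$ is limited modulo $\R\Gamma(\Sigma)$. For $u\in U$
this vector lies in $\Sigma-\Sigma$. For $u\notin U$, let
$t_u^*\in\{0,\alpha_u\}$ be the coefficient of $u$ on the facet of $\cZ$ next
to $\Sigma$. Then $\sum_{u\notin U}|t_u-t_u^*|\,|y_U(u)|\approx0$. For
$u\ne u_U$ we can therefore change $t_u$ to $t_u^*$, and return to $\Sigma$ by
an infinitesimal change in the coefficient of the limited vector $u_U$. So
$(t_u-t_u^*)u$ is limited modulo $\R\Gamma(\Sigma)$. As
$|t_u-\beta_u\alpha_u|\le|t_u-t_u^*|$, the claim follows.

Call the pair $(x+\Gamma_t,\beta)$ the type of the zero-sum. The set of types
is internal, and each coset has a limited representative. So there are only
finitely many types.

\medskip\noindent(5) \emph{The contradiction.}
Suppose that $\lambda$ lies on the boundary of the cone. Any two vectors of $V$
are independent modulo $p$, and all multiplicities are less than $p$. So the
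zero-sum uses exactly three vectors, which lie on a facet, and it is determined
by the multiplicity $pt_z$ of the middle one. This vector $z$ lies on no other
facet.

Number the types of these boundary zero-sums $1,\dots,r$. For type $i$ choose
one of its zero-sums and a $\tau_i\in L$ with $\Phi(\lambda,\tau_i)=0$. By the
previous paragraph there is a function $\gamma=\sum_z\gamma_z(pt_z)$ with
values in $\Z^r$ which vanishes on the empty set and equals the $i$-th unit
vector on the boundary zero-sums of type $i$. For ordinary integer vectors put
\[
\Psi(x,\beta,\gamma)=
\psi\Big(\Phi\Big(x+\sum\beta_uh_u,\ \sum\gamma_i\tau_i\Big)\Big),
\]
where $\psi\colon\cA\to\Q$ is a homomorphism with $\psi(\Phi(0,0))=1$. This is
an ordinary rational polynomial of degree at most $d$, with $\Psi(0)=1$. For
the type of an interior zero-sum, it vanishes for all $x$ in the corresponding
coset and all $\gamma$. For boundary type $i$ it does so when $\gamma$ is the
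$i$-th unit vector. These polynomial identities remain valid modulo $p$.

Now regard $x$, $\beta$ and $\gamma$ modulo $p$ as functions of the indicator
vector of a subset of $V_p$. Any function of a single multiplicity has degree
less than $p$. If $\ell$ is a coordinate of the integer subset sum, then
$\binom\ell p$ has degree at most $p$, and on zero-sums it is congruent to the
corresponding coordinate of $\lambda$. Substituting into $\Psi$ gives a
polynomial of degree at most $dp$ which vanishes on all zero-sums in $V_p$ and
equals $1$ at $0$. This contradicts Lemma~\ref{Lem:CW}(1).
\end{proof}

\subsection{The proof itself}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=120^2c$, with $c$ from Lemma~\ref{Lem:uniform}. Suppose that the theorem
fails for some $\epsilon$, and apply Lemma~\ref{Lem:reduction} with $j=0$. We
have $m\nmid C$, so $m\ge7$, and there is a prime power $q|m$ with $q\nmid C$.

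Since $R$ contains a block and $D(H)=h+1$, we have $d\ge1$. The sums of $d$
disjoint blocks extend $B$ to a zero-sum free subset of $H$ with $h$ elements,
and hence to a minimal zero-sum of length $h+1$. Let $F$ be the polynomial
given by Lemma~\ref{Lem:certificate}. The sum of every block in $R$ lies in
$X(B)$, so it is a zero of $F$.

If $q$ is limited, put $\cO=\Z_q$. Otherwise no non-zero ordinary integer
vanishes in $\Z_q$. Then $\Z_q$ has a prime ideal containing no such integer,
and we let $\cO$ be the field of fractions of the quotient. In both cases
$C\ne0$ in $\cO$. Use the labelling $H\to H/mH\cong\Z_m^2\to\cO^2$, and view
$F$ as a polynomial over $\cO$.

Apply Proposition~\ref{prop:model} with $W=d+3$. By its part (3), the map
$\Phi(\lambda,\tau)=F(f(\lambda)+\tau)$ satisfies the hypotheses of
Lemma~\ref{Lem:uniform}. Hence $cF(0)=0$ in $\cO$. As $F(0)$ is a divisor of
$120^2$, this gives $C=0$ in $\cO$, a contradiction.
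\end{proof}

\end{document}
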